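\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Weierstrass models and key varieties for prime $\mathbb{Q}$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study prime $\mQ$-Fano $3$-folds of genus $g\geq 2$ with a Du Val anticanonical divisor, in arbitrary anticanonical codimension. We impose an arithmetic condition on the indices $r_i$ of the basket, which is automatic if $\sum r_i\leq 19$. We show that every such $3$-fold degenerates to a $3$-fold birational to a Weierstrass model over a rational normal scroll, with fibres of type $I_{r_i}$ along rulings. From this we deduce that $g+\sum r_i\leq 14$, with one possible exception. For $g\geq 5$ we obtain the sharp inequality $g+\sum r_i\leq 12$. At most $320$ non-Gorenstein Hilbert series satisfy these conclusions. We also show that the dimension formula $3+h^{2,1}$ of Mukai's key varieties fails for a prime $\mQ$-Fano $3$-fold defined by a $2\times2\times2\times2$ hypermatrix.
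\end{abstract}

\maketitle

2020 \textit{Mathematics subject classification}: 14J45, 14J28, 14J27, 14B07

\section{\textbf{Introduction}}

\subsection{Classification of prime $\mQ$-Fano threefolds}

We work over $\mC$. A \textit{$\mQ$-Fano $3$-fold} is a projective $3$-fold $X$ with terminal singularities and ample $-K_X$. In this paper we call $X$ \textit{prime} if $\Cl X=\mZ K_X$, so we exclude torsion and require $\mQ$-factoriality. The Hilbert series of the anticanonical ring is determined by the \textit{genus} $g=h^0(-K_X)-2$ and the \textit{basket}
\[
\mathcal{B}=\left\{\tfrac{1}{r_i}(1,-1,d_i)\right\}_{i=1}^{k}.
\]

For smooth $X$, we have the Fano--Iskovskikh bound $g\leq12$ (see \cite{IP}). Mukai \cite{Mu} showed that the $3$-folds of genus $7,8,9,10$ are linear sections of homogeneous spaces, the first examples of \textit{key varieties}.

For non-Gorenstein $X$, the Graded Ring Database \cite{ABR,BK} lists tens of thousands of candidate Hilbert series, thousands of them in genus $2$ and $3$ alone. Many candidates of anticanonical codimension $4$ have been realized by unprojection \cite{BKR} or by key varieties \cite{CD,Tak3,Tak4}. In the opposite direction, Takagi \cite{Tak1} studied the case of Gorenstein index $2$ and $g\geq2$. For arbitrary index, Takagi \cite{Tak2} and Sano \cite{Sa} proved that $g\leq8$ if $|-K_X|$ has a Du Val member.

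Our starting point is \cite{Tak4}, where several key varieties of codimension $4$ are derived from a single algebraic structure. We ask whether one format can describe prime $\mQ$-Fano $3$-folds of every codimension, and whether it can exclude candidates. Up to degeneration and birational transformation, the Weierstrass equation does both.

\subsection{Monogonal K3 surfaces}

A polarized K3 surface is \textit{monogonal} if it has an elliptic fibration with fibre $F$ and section $\sigma$ such that the polarization is $\sigma+gF$. We specialize an anticanonical surface of $X$ to an orbifold version of such a surface, and we follow $X$ along the specialization.

The method has several predecessors. Beauville \cite{Be} showed that the anticanonical surfaces of smooth Fano $3$-folds are general in their lattice polarized families. Smooth prime Fano $3$-folds were bounded by degenerating K3 surfaces to unions of scrolls in \cite{CLM}, and to carpets in \cite{MD}. Gorenstein Fano $3$-folds with monogonal sections were studied by Jahnke and Radloff \cite{JR}. Degenerations of $V_{22}$ through special K3 surfaces are constructed in \cite{KLPZ}.

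A first order computation at the monogonal surface does not suffice for our purpose: in the smooth case, the first order extensions vanish only for $g>20$ (see \cite{To}). We therefore analyze the actual extensions.

\subsection{Weierstrass models and key varieties}

We set
\[
\rr:=\sum_{i=1}^k r_i,\qquad n:=\sum_{i=1}^k(r_i-1).
\]
The following condition guarantees a monogonal specialization:
\begin{equation}\tag{$*$}
\text{every prime number divides at most $19-n$ of the indices $r_1,\dots,r_k$.}
\end{equation}
It holds whenever $\rr\leq19$, since $\rr=n+k$.

\begin{thm}\label{thm:W}
Let $X$ be a prime $\mQ$-Fano $3$-fold of genus $g\geq2$, non-Gorenstein if $g=2$. Assume that $|-K_X|$ has a member with only Du Val singularities and that $(*)$ holds. Then $X$ is deformation equivalent, in the sense of Definition \ref{def:ext}, to a $3$-fold birational to a Weierstrass model
\[
y^2=x^3+ax+b,\qquad a\in H^0(T,4L),\quad b\in H^0(T,6L),\quad L=-K_T-\Sigma .
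\]
Here $T\subset\mP^{g+1}$ is a rational normal surface scroll with hyperplane section $\Sigma$. The fibration has Kodaira types $I_{r_1},\dots,I_{r_k}$ along $k$ distinct rulings. If $g\geq5$, then $T=\mP(1,1,g)$, and $a,b$ are forms of degrees $8$ and $12$.
\end{thm}

The main result of this paper is the following consequence.

\begin{thm}\label{thm:main}
Let $X$ be as in Theorem \ref{thm:W}. The following assertions hold:
\begin{enumerate}
\item We have $g+\sum r_i\leq14$, unless $g=2$ and $\mathcal{B}=\{7\times\frac12(1,1,1)\}$.
\item If $g\geq5$, then $g+\sum r_i\leq12$.
\end{enumerate}
\end{thm}

Assertion (2) extends the Fano--Iskovskikh bound. Equality holds for $V_{22}$, and for Takagi's $3$-fold of genus $8$ with two $\frac12(1,1,1)$-points \cite{Tak1,Tak2}.

The numbers of baskets with $\rr=2,3,\dots,12$ are
\[
1,\ 1,\ 2,\ 3,\ 4,\ 7,\ 9,\ 14,\ 19,\ 29,\ 38 .
\]
Thus the theorem leaves $128$ non-Gorenstein Hilbert series in genus $2$, $89$ in genus $3$, and $320$ in all. It also shows that $g-2+n$, the codimension expected from successive Type I projections, is at most $11$. For comparison, $V_{22}$ has codimension $10$.

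One may hope for an exact key variety instead of a degeneration. First order extensions of $X$ by a variable of weight $1$ are governed by $H^1(T_X\otimes K_X)=H^{2,1}(X)$. The dimensions $10,8,6,5$ of Mukai's homogeneous spaces are exactly $3+h^{2,1}(X)$. This pattern fails for $\mQ$-Fano $3$-folds.

\begin{thm}\label{thm:ex}
There is a prime $\mQ$-Fano $3$-fold $X$ of genus $3$, with four $\frac12(1,1,1)$-points and $h^{2,1}(X)=4$, which has the following property. Let $R'$ be a positively graded $\mC$-algebra whose quotient by a regular sequence of elements of weight $1$ is the anticanonical ring of $X$. If $\dim\Proj R'\geq7$, then the image of $\Proj R'$ under $|\sO(1)|$ is a cone.
\end{thm}

\subsection{Structure of the paper}

Part 1 treats extensions of K3 orbifolds. We show that nontrivial extensions specialize to nontrivial extensions (Section \ref{sec:ext}), and we construct the monogonal specialization (Section \ref{sec:spec}). In Part 2, we prove Theorems \ref{thm:W}, \ref{thm:main} and \ref{thm:ex} in Sections \ref{sec:W}, \ref{sec:bound} and \ref{sec:ex} respectively.

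\subsection{What remains open}

We do not treat $g\leq1$, nor the baskets violating $(*)$, all of which have $\rr\geq20$. Condition $(*)$ is used only in Lemma \ref{lem:mono}. Theorem \ref{thm:main} is a necessary condition and not an existence statement. For example, it does not exclude $g=11$.

\vspace{5pt}
\noindent\textbf{Notation.}
\begin{itemize}
\item $V^{\sm}$ is the smooth locus of a variety $V$.
\item We take $0<d_i<r_i$ and set $d_i':=r_i-d_i$.
\item $\omega_{ij}:=\frac{1}{r_i}\min\{jd_i,(r_i-j)d_i'\}$ for $0\leq j\leq r_i$.
\item $U$ is the hyperbolic plane, and root lattices are negative definite.
\end{itemize}

\part{Extensions of K3 orbifolds}

\section{\textbf{Extensions and their limits}}\label{sec:ext}

\subsection{Definitions}

\begin{defn}
A \textit{K3 orbifold of type $(g,\mathcal{B})$} is a K3 surface $S$ with Du Val singularities and an ample Weil divisor $A$, such that:
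\begin{enumerate}
\item the singular points of $S$ are $P_1,\dots,P_k$, where $P_i$ is of type $\frac1{r_i}(1,-1)$ with orbifold coordinates $\xi,\eta$;
\item at $P_i$, the sheaf $\sO_S(A)$ is the eigensheaf generated by $\xi^{d_i}$ and $\eta^{d_i'}$;
\item $A^2=2g-2+\sum d_id_i'/r_i$.
\end{enumerate}
We set $R(S):=\bigoplus_{m\geq0}H^0(S,mA)$.
\end{defn}

The ring $R(S)$ is a normal Gorenstein domain with $a$-invariant $0$, and $\Spec R(S)$ is smooth outside the vertex.

Let $\pi\colon\tS\to S$ be the minimal resolution, with exceptional chains $C_{i1},\dots,C_{i,r_i-1}$. We number the curves so that $\xi$ has order $j/r_i$ along $C_{ij}$. Then
\begin{equation}\label{eq:N}
N:=\pi^*A-\sum\omega_{ij}C_{ij}
\end{equation}
is an integral class with $N^2=2g-2$. It satisfies $N\cdot C_{ij}=1$ for $j=d_i'$, and $N\cdot C_{ij}=0$ otherwise. The lattice $\Lambda$ spanned by $N$ and the $C_{ij}$ has signature $(1,n)$ and depends only on $(g,\mathcal{B})$.

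\begin{defn}\label{def:ext}
An \textit{extension} of $(S,A)$ is a graded ring $\widetilde R$ with a non-zero-divisor $w$ of weight $1$ and an isomorphism $\widetilde R/(w)\simeq R(S)$. It is \textit{trivial} if it is isomorphic to $R(S)[w]$, compatibly with these data. We also call $X=\Proj\widetilde R$ an extension of $S$.

Two polarized $3$-folds are \textit{deformation equivalent} if their graded rings are connected by a chain of flat families over connected bases, none of whose members is a trivial extension.
\end{defn}

Let $X$ be an extension. The ring $\widetilde R$ is a normal Gorenstein domain with $a$-invariant $-1$. Hence $X$ is normal, $K_X+S\sim0$ and $H^1(\sO_X)=0$.

Moreover $\Spec\widetilde R$ is smooth along $\{w=0\}$ outside the vertex. So $X$ is smooth along $S$ except at the $P_i$, where
\begin{equation}\label{eq:local}
(X,S)\simeq\left(\mC^3_{\xi,\eta,\zeta}/\tfrac1{r_i}(1,-1,d_i),\ \{\zeta=0\}\right).
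\end{equation}
Since $S$ is ample, the singularities of $X$ are isolated.

\begin{lem}\label{lem:form}
An extension $X$ is trivial if $X^{\sm}$ carries a regular $2$-form whose restriction to $S$ is nonzero.
\end{lem}

\begin{proof}
Let $\Omega$ be a rational $3$-form with divisor $-S$. Normalize the $2$-form so that it restricts to the residue of $\Omega$, and write it as the contraction of $\Omega$ with a vector field $\theta$. Then $\theta$ vanishes along $S$, and $\theta(\zeta)\equiv\zeta \bmod \zeta^2$ for a local equation $\zeta$ of $S$.

Therefore $\theta$ preserves the filtration of $\sO(X\setminus S)$ by the spaces $H^0(X,mS)$, and acts by $-m$ on the $m$-th graded piece $R(S)_m$. Its eigenspaces form a grading of the algebra $\sO(X\setminus S)$ which splits the filtration. Hence the Rees algebra $\widetilde R$ of the filtration is $R(S)[w]$.
\end{proof}

\subsection{Extensions in families}

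The following is a relative form of Pinkham's construction \cite{Pi}.

\begin{prop}\label{prop:slice}
Let $(S_s,A_s)$ be a holomorphic family of K3 orbifolds of type $(g,\mathcal{B})$ over a complex manifold $M$. After shrinking $M$ around a given point, there are a positively graded finite dimensional vector space $\mathbb{B}$ and a $\mC^*$-invariant closed analytic subset $\mathcal{E}\subset M\times(\mathbb{B}\setminus0)$ with the following properties.
\begin{enumerate}
\item $\mathcal{E}$ carries a flat family of nontrivial extensions.
\item Every nontrivial extension of $S_s$ occurs over $s$.
\end{enumerate}
In particular, the image in $M$ of any union of irreducible components of $\mathcal{E}$ is a closed analytic subset.
\end{prop}

\begin{proof}
The rings $R(S_s)$ form a flat family by Kawamata--Viehweg vanishing. Write $R(S_s)=\mC[z]/(f)$, where $f$ is a tuple of weighted homogeneous polynomials depending holomorphically on $s$. Every extension has the form $\mC[z,w]/(\widetilde f)$ for a homogeneous tuple
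\[
\widetilde f=f+\sum_{j\geq1}w^jf_j .
\]
For any such tuple, the piece of degree $m$ of the quotient has dimension at most $\sum_{j\leq m}\dim R(S_s)_j$. The tuple defines an extension exactly when equality holds for all $m$. This is a closed analytic condition.

Let $\mathbb{A}_j$ be the vector space of all possible $f_j$. Let $\mathbb{T}_j(s)\subset\mathbb{A}_j$ be spanned by the tuples with entries in the ideal $(f)$ and by the tuples $\varphi(f)$, where $\varphi$ is a derivation of $\mC[z]$ of degree $-j$.

The ring $R(S_s)$ has no nonzero derivation of negative degree. Indeed, such a derivation would be locally nilpotent, and its orbits would cover $S_s$ by rational curves. It follows that $\dim\mathbb{T}_j(s)$ is constant. Choose a common complement $\mathbb{B}_j$ to the $\mathbb{T}_j(s)$, and put $\mathbb{B}=\bigoplus\mathbb{B}_j$. Let $\mathcal{E}$ consist of the pairs $(s,(f_j))$ with $0\neq(f_j)\in\mathbb{B}$ which define extensions.

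Substituting $z+w^j\varphi(z)$ for $z$, and adding $w^j$ times combinations of the equations, changes $f_j$ by an arbitrary element of $\mathbb{T}_j(s)$. It does not change $f_1,\dots,f_{j-1}$. So every extension can be written with $(f_j)\in\mathbb{B}$, which proves (2).

Suppose that $(f_j)\in\mathbb{B}$ defines a trivial extension. Then $\widetilde f(z+\sum w^j\varphi_j,w)=0$ in $R(S_s)[w]$ for some tuples $\varphi_j$ in $R(S_s)$. Assume that $f_h=0$ and $\varphi_h=0$ for $h<j$. The coefficient of $w^j$ gives $f_j+\varphi_j(f)=0$ in $R(S_s)$. Thus $f_j\in\mathbb{B}_j\cap\mathbb{T}_j(s)=0$. Then $\varphi_j$ is a derivation of $R(S_s)$, so it vanishes too. By induction $(f_j)=0$, which proves (1).

The last assertion follows from the proper mapping theorem, since $\mathcal{E}/\mC^*$ is proper over $M$.
\end{proof}

\section{\textbf{The monogonal specialization}}\label{sec:spec}

In this section, $X$ is as in Theorem \ref{thm:W}.

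\subsection{The anticanonical surface is general}

\begin{lem}\label{lem:prim}
After a deformation of $X$, there is $S\in|-K_X|$ such that $(S,-K_X|_S)$ is a K3 orbifold of type $(g,\mathcal{B})$ and $X$ is a nontrivial extension of it. Moreover $b_2(X)=1$, and $\Lambda$ is primitive in $H^2(\tS,\mZ)$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.9]{Sa}, a $\mQ$-Fano $3$-fold with a Du Val anticanonical member deforms to a pair $(X_t,S)$ with $S\in|-K_{X_t}|$, all of whose singularities are as in (\ref{eq:local}). The genus and the basket are preserved. The anticanonical ring of $X_t$ is an extension of $R(S)$ by Kawamata--Viehweg vanishing. It is nontrivial since $X_t$ is rationally connected.

We have $H^2(X^{\sm},\mZ)=\Cl X=\mZ K_X$, because $X$ has isolated rational singularities and $H^1(\sO_X)=H^2(\sO_X)=0$. Up to homotopy, $X_t^{\sm}$ is obtained from $X^{\sm}$ by attaching free quotients of Milnor fibres $V$ of the index one covers, each with finitely many points removed. Since $V$ is Stein of dimension $3$, we have $H^j(V,\partial V;\mZ)=0$ for $j\leq2$. Removing points and taking a free quotient preserve this vanishing. Hence $H^2(X_t^{\sm},\mZ)$ injects into $H^2(X^{\sm},\mZ)$, so it is generated by $K_{X_t}$. We now replace $X$ by $X_t$.

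Remove small balls around the $P_i$ to obtain compact manifolds with boundary $X^\circ\supset S^\circ$. Since $X\setminus S$ is smooth and affine, Lefschetz duality gives
\[
H_j(X^\circ,S^\circ\cup\partial X^\circ;\mZ)\simeq H^{6-j}(X\setminus S,\mZ)=0\qquad(j\leq2).
\]
The pairs of lens spaces $(\partial X^\circ,\partial S^\circ)$ have no relative homology in these degrees either. Thus $H_j(X^\circ,S^\circ;\mZ)=0$ for $j\leq2$, and $H^3(X^\circ,S^\circ;\mZ)$ is torsion free. Consequently $H^2(S^{\sm},\mZ)/\mZ A$ is torsion free. This group contains $H^2(\tS,\mZ)/\Lambda$.
\end{proof}

Consider the period domain of $\Lambda^\perp\subset H^2(\tS,\mZ)$, and take the connected component containing the period of $\tS$. Remove the hyperplanes $\delta^\perp$ for all $\delta\in H^2(\tS,\mZ)\setminus\Lambda$ with $\delta^2=-2$ and $\delta\cdot\pi^*A=0$. We obtain a connected manifold $\mathcal{D}$ of dimension $19-n$.

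By the Torelli theorem and the surjectivity of the period map, the points of $\mathcal{D}$ correspond to marked K3 orbifolds of type $(g,\mathcal{B})$. Locally, $\mathcal{D}$ is the base of their universal polarized equisingular deformation.

\begin{lem}\label{lem:dom}
The periods of the small deformations of $(X,S)$ fill an open subset of $\mathcal{D}$.
\end{lem}

\begin{proof}
We follow Beauville \cite{Be}, regarding $X$ and $S$ as smooth orbifolds. We have $T_X(-\log S)\simeq\Omega^2_X(\log S)$. Its second cohomology is a subquotient of $H^4(X\setminus S,\mC)=0$, so the deformations of the pair are unobstructed. In the exact sequence
\[
H^1(T_X(-\log S))\to H^1(T_S)\to H^2(T_X(-S))=H^2(\Omega_X^2),
\]
the middle term has dimension $20-n$ and the last term has dimension $1$. Hence the period map to $\mathcal{D}$ has rank at least $19-n$.
\end{proof}

\subsection{A monogonal point of $\mathcal{D}$}

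\begin{defn}
We call a K3 orbifold \textit{general monogonal} if $\tS$ has an elliptic fibration, with fibre $F$ and section $\sigma$, such that:
\begin{enumerate}
\item $N\sim\sigma+gF$;
\item $\sigma$ is the only section, and all singular fibres are multiplicative;
\item the reducible fibres are of types $I_{r_1},\dots,I_{r_k}$, and the $i$-th one contains the chain $\bigcup_jC_{ij}$.
\end{enumerate}
\end{defn}

We use two results of Nikulin \cite[Cor.~1.12.3, Thm.~1.14.4]{Ni}. Let $M$ be an even lattice of signature $(1,m-1)$ whose discriminant group has $\ell$ generators.
\begin{itemize}
\item If $m\leq20$ and $\ell<22-m$, then $M$ has a primitive embedding into the K3 lattice.
\item If $m\leq19$ and $\ell\leq20-m$, then this embedding is unique up to isometry.
\end{itemize}

\begin{lem}\label{lem:mono}
Some point of $\mathcal{D}$ corresponds to a general monogonal K3 orbifold.
\end{lem}

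\begin{proof}
\textit{Step 1: an elliptic K3 surface.} By $(*)$, we have $n\leq18$, and the discriminant group $\bigoplus\mZ/r_i$ of $U\oplus\bigoplus A_{r_i-1}$ has at most $19-n$ generators. So K3 surfaces $\tS_0$ with this Picard lattice exist and depend on $18-n$ moduli. Each has an elliptic fibration with a unique section $\sigma$ and with reducible fibres of types $\widetilde A_{r_i-1}$. Its additive fibres, if any, are of type II, III or IV.

Suppose that there are $s$ singular fibres, $h$ of which are additive. The Euler number gives $24=n+s+h$. If the $j$-function is not constant, the Hurwitz formula shows that it has at most $s-6$ branch points outside $\{0,1728,\infty\}$. Such surfaces have at most $s-6=18-n-h$ moduli. If $j$ is constant, then $j\in\{0,1728\}$ and $s=h\geq6$. In this case there are $s-3=9-n/2<18-n$ moduli. Therefore we can choose $\tS_0$ with $h=0$.

\textit{Step 2: the polarization.} Omit one component from the $i$-th reducible fibre, and call the others $C_{i1},\dots,C_{i,r_i-1}$, in such a way that $\sigma$ meets $C_{i,d_i'}$. Put $N=\sigma+gF$ and $P=N+\sum\omega_{ij}C_{ij}$. Then $P\cdot C_{ij}=0$, and $P$ has degree $1$ on every other component of a fibre. Moreover
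\[
P\cdot\sigma=g-2+\sum d_id_i'/r_i>0,
\]
and $P$ is positive on all other horizontal curves. Contracting the chains gives a general monogonal K3 orbifold $S_0$ of type $(g,\mathcal{B})$. The classes $N,C_{ij},F$ form a basis of the Picard lattice, so $\Lambda$ is primitive in $H^2(\tS_0,\mZ)$.

\textit{Step 3: comparison with $S$.} Let $\nu,\gamma_{ij}$ be the basis dual to $N,C_{ij}$. The relations in $\Lambda^\vee/\Lambda$ coming from the $C_{ij}$ give
\[
\gamma_{ij}=j\gamma_{i1}-\max\{j-d_i',0\}\,\nu,\qquad r_i\gamma_{i1}=d_i\nu .
\]
Reduce modulo a prime $p$. If $p\nmid r_i$, then $\gamma_{i1}$ is a multiple of $\nu$. If $p\mid r_i$ for some $i$, then $\nu=0$. By $(*)$, the group $\Lambda^\vee/\Lambda$ therefore has at most $19-n$ generators. So the primitive embedding of $\Lambda$ into the K3 lattice is unique. By Lemma \ref{lem:prim}, either $S_0$ or its complex conjugate gives a point of $\mathcal{D}$.
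\end{proof}

\begin{prop}\label{prop:spec}
$X$ is deformation equivalent to a nontrivial extension of a general monogonal K3 orbifold of type $(g,\mathcal{B})$.
\end{prop}

\begin{proof}
Consider the points of $\mathcal{D}$ whose K3 orbifold has a nontrivial extension deformation equivalent to $X$. Locally, they form the image of a union of connected components of the space $\mathcal{E}$ of Proposition \ref{prop:slice}. Hence they form a closed analytic subset. This subset has an interior point by Lemma \ref{lem:dom}, so it is all of $\mathcal{D}$. Now apply Lemma \ref{lem:mono}.
\end{proof}

\part{Prime $\mQ$-Fano threefolds}

\section{\textbf{The Weierstrass model}}\label{sec:W}

In Sections \ref{sec:W} and \ref{sec:bound}, $S$ is a general monogonal K3 orbifold of type $(g,\mathcal{B})$ with $g\geq2$, and $X_0$ is a nontrivial extension of $S$. We assume nothing about the isolated singularities of $X_0$ outside $S$.

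\subsection{A Gorenstein model}

We modify $X_0$ at each $P_i$ using (\ref{eq:local}), and omit the index $i$. The lattice $\mZ^3+\mZ\frac1r(1,-1,d)$ contains the vectors
\[
v_j=\left(\frac jr,\frac{r-j}r,\omega_j\right)\quad(0\leq j\leq r),\qquad e_3=(0,0,1).
\]
Take the star subdivision of the positive octant at $v_{d'}$. The two cones containing $e_3$ are crepantly resolved by the basic cones $\langle v_{j-1},v_j,e_3\rangle$. The third cone $\langle v_0,v_{d'},v_r\rangle$ is Gorenstein, because the sum of the first two coordinates is an integral linear form which equals $1$ on its generators. Choose a projective crepant toric resolution of the star subdivision.

We obtain a projective birational morphism $Y\to X_0$, with $Y$ smooth over the $P_i$. The first two coordinates of each new ray generator sum to $1$, so the morphism is crepant for the pair $(X_0,S)$. The strict transform of $S$ is its minimal resolution $\tS$.

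The divisor $E_{ij}$ corresponding to $v_j$ meets $\tS$ transversally along $C_{ij}$, and it has coefficient $\omega_{ij}$ in the pull-back of $S$. The other exceptional divisors miss $\tS$. By (\ref{eq:N}),
\[
K_Y+\tS\sim0,\qquad \tS|_{\tS}\sim N=\sigma+gF,\qquad H^1(\sO_Y)=0 .
\]

\subsection{The elliptic fibration}

As in the Gorenstein case \cite{IP,JR}, let $Y_1\to Y$ be the blow-up of $\sigma$, with exceptional divisor $Z$. We keep the names $\tS$ and $E_{ij}$ for the strict transforms. Then $K_{Y_1}+\tS\sim0$ and $\tS|_{\tS}\sim gF$.

Since $H^1(\sO_{Y_1})=0$, the system $|\tS|$ is free and defines
\[
\phi\colon Y_1\to T\subset\mP^{g+1}.
\]
The image of $\tS$ is a rational normal curve $\Sigma$, so $T$ is a nondegenerate surface. From $\tS^2\cdot Z=g$ we see that $\deg T=g$ and that $Z\to T$ is birational. The fibres of $Z\to\sigma$ map to lines, which we call the rulings of $T$.

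Write $Z\simeq\mathbb{F}_{g-2e}$ with $0\leq2e\leq g$. Let $\sigma_\infty$ be a minimal section and $\mathfrak{f}$ a fibre, so that $\tS|_Z\sim\sigma_\infty+(g-e)\mathfrak{f}$. If $e>0$, then $T\simeq Z$. If $e=0$, then $T=\mP(1,1,g)$.

We have $\phi^*\Sigma=\tS$. So $\phi$ is flat near $\Sigma$, its general fibre is an elliptic curve, and $Z$ is a rational section. Outside finitely many points of $T\setminus\Sigma$, it is a flat fibration between smooth varieties, with a section and with $K_{Y_1}=-\phi^*\Sigma$. Its Hodge line bundle is therefore $L=-K_T-\Sigma$, and it has a Weierstrass model
\begin{equation}\label{eq:W}
y^2=x^3+ax+b,\qquad a\in H^0(T,4L),\quad b\in H^0(T,6L).
\end{equation}
Over $\Sigma$, this is the Weierstrass model of $\tS$. Since $\tS$ has no additive fibres,
\begin{equation}\label{eq:coprime}
\text{$a$ and $b$ have no common zero on $\Sigma$.}
\end{equation}

We set $\Delta=4a^3+27b^2$. Let $t_i\in\Sigma$ be the point under the $i$-th reducible fibre of $\tS$, and let $\ell_i$ be the ruling through $t_i$.

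\begin{lem}\label{lem:rulings}
The fibration $\phi$ has type $I_{r_i}$ along $\ell_i$. If $r_i\geq3$, then the two tangent directions at the node of the Weierstrass cubic are defined over $\mC(\ell_i)$.
\end{lem}

\begin{proof}
We have $E_{ij}\cap\tS=C_{ij}$, so $\phi(E_{ij})$ meets $\Sigma$ exactly at $t_i$. It is not a point, because $\phi^{-1}(t_i)\subset\tS$. Hence it is an irreducible curve.

On $Y$, the divisor $E_{i,d_i'}$ meets $\sigma$ transversally. On $Y_1$ it therefore contains a fibre of $Z\to\sigma$, and its image is $\ell_i$. Two consecutive divisors $E_{ij}$ meet along a curve transverse to $\tS$. This curve is not contracted by $\phi$, so the two divisors have the same image. Thus $\phi(E_{ij})=\ell_i$ for all $j$.

The scheme-theoretic fibre of $E_{ij}\to\ell_i$ over $t_i$ is $C_{ij}$, so the general fibre is a smooth rational curve. Hence the Kodaira fibre over the generic point of $\ell_i$ contains a chain of $r_i-1$ components, each defined over $\mC(\ell_i)$. In particular, it has at least $r_i$ components. On the other hand, $a(t_i)\neq0$ and $\Delta|_\Sigma$ has order $r_i$ at $t_i$. So the type is $I_{r_i}$.

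If $r_i\geq3$, the Galois action on the $r_i$-gon fixes two adjacent sides and is therefore trivial. This means that the multiplicative reduction is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
By Proposition \ref{prop:spec} and Lemma \ref{lem:rulings}, only the last sentence remains to be proved. If $e>0$, then $L\sim\sigma_\infty+(2-e)\mathfrak{f}$, and $\sigma_\infty$ meets $\Sigma$. By (\ref{eq:coprime}), we must have $0\leq L\cdot\sigma_\infty=2-g+e$. Together with $2e\leq g$, this gives $g\leq4$. If $e=0$, then $L=\sO(2)$ on $\mP(1,1,g)$.
\end{proof}

\subsection{The Wronskian}

Let $d$ denote differentiation along the rulings, and set
\[
W:=2a\,db-3b\,da .
\]
This expression does not depend on the local trivialization of $L$. Thus it is a section of $10L+K_{T/\mP^1}$, away from the vertex if $T$ is a cone. We have
\begin{equation}\label{eq:Wr}
a\,d\Delta-3\Delta\,da=27\,b\,W .
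\end{equation}

\begin{lem}\label{lem:Wr}
The section $W$ is nonzero, and it vanishes to order at least $r_i$ along $\ell_i$.
\end{lem}

\begin{proof}
Both $\Delta$ and $d\Delta$ vanish to order at least $r_i$ along $\ell_i$, whereas $b(t_i)\neq0$. So the second assertion follows from (\ref{eq:Wr}).

Suppose that $W=0$. Then $a^3/b^2$ is constant along the rulings. Hence any component of $\{ab=0\}$ which is not a ruling lies in $\{a=b=0\}$. This is impossible by (\ref{eq:coprime}), because $\Sigma$ is ample. So $a$ and $b$ vanish only on rulings.

If $e>0$, this contradicts $L\cdot\mathfrak{f}=1$. If $e=0$, then (\ref{eq:W}) is pulled back from $\Sigma$ by the projection along the rulings. We obtain a rational retraction $X_0\dashrightarrow\tS$. The pull-back of the $2$-form of $\tS$ is regular on $X_0^{\sm}$ and nonzero on $S$. By Lemma \ref{lem:form}, $X_0$ is trivial, a contradiction.
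\end{proof}

\section{\textbf{Bounds for the basket}}\label{sec:bound}

We prove Theorem \ref{thm:main}. Note that each of the inequalities
\begin{equation}\label{eq:enough}
\rr\leq12-g,\quad\rr\leq16-2g,\quad\rr\leq18-3g,\quad\rr\leq20-4g,\quad\rr\leq24-6g
\end{equation}
implies both of its assertions.

\subsection{The case of a smooth scroll}

If $e>0$, then
\[
10L+K_{T/\mP^1}\sim8\sigma_\infty+(20-8e-g)\mathfrak{f}.
\]
By Lemma \ref{lem:Wr}, this class remains effective after subtracting $\rr\,\mathfrak{f}$. Hence $\rr\leq20-8e-g\leq12-g$.

\subsection{The case of a cone}

From now on $T=\mP(1,1,g)$ and $\Sigma=\{w=0\}$. We write
\[
a=\sum a_jw^j,\qquad b=\sum b_jw^j,
\]
where $a_j$ and $b_j$ are binary forms of degrees $8-jg$ and $12-jg$. Choose an affine coordinate $t$ on $\Sigma$ with all $t_i\neq\infty$, and put $p=\prod(t-t_i)^{r_i}$. All congruences below are modulo $p$. The forms $a_0$ and $b_0$ are units modulo $p$.

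We identify $W$ with $2a\,\partial_wb-3b\,\partial_wa$. The coefficients of $w^j$ in $\Delta$ and in $W$ are divisible by $p$. They have degrees $24-jg$ and $20-(j+1)g$ respectively. By (\ref{eq:enough}), we may therefore assume that
\begin{equation}\label{eq:small}
\deg_w\Delta\leq5,\qquad\deg_wW\leq2 .
\end{equation}
It remains to study polynomials $a,b$ for which $4a^3+27b^2$ has small degree, as in Davenport's problem \cite{Da}. Put $\alpha=\deg_wa\leq4$ and $\beta=\deg_wb\leq6$. Since $W\neq0$, we have $(\alpha,\beta)\neq(0,0)$.

\subsection{The case $2\beta\neq3\alpha$}

Here $\deg_wW=\alpha+\beta-1$, so $\alpha+\beta\leq3$. Since $\Delta\equiv0$, we have congruences of power series in $w$:
\[
b/b_0\equiv(a/a_0)^{3/2},\qquad a/a_0\equiv(b/b_0)^{2/3}.
\]
We compare their coefficients.
\begin{itemize}
\item If $\alpha=0$, then $p\mid b_\beta$. If $\beta=0$, then $p\mid a_\alpha$. In both cases $\rr\leq12-g$.
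\item If $(\alpha,\beta)=(1,1)$, then $p\mid a_1^2$, so $\rr\leq16-2g$.
\item If $(\alpha,\beta)=(1,2)$, then $p\mid a_1^3$, and $b_2$ is congruent to a unit times $a_1^2$. So $b_2$ has order at least $2r_i/3$ at $t_i$, and $\rr\leq18-3g$.
\item If $(\alpha,\beta)=(2,1)$, then in the same way $a_2$ has order at least $2r_i/3$ at $t_i$, and $\rr\leq12-3g$.
\end{itemize}
In every case one of the inequalities (\ref{eq:enough}) holds.

\subsection{The case $(\alpha,\beta)=(2h,3h)$ with $h=1,2$}

Here $g\leq4$, so only assertion (1) is at issue. By (\ref{eq:small}), we have $4a_\alpha^3+27b_\beta^2=0$. Completing the square in $\mC(t)[w]$, we can write
\[
a=-3q^2+B,\qquad b=2q^3-qB+C,
\]
where $\deg_wq=h$, $\deg_wB<h$ and $\deg_wC<3h$. The leading coefficient $q_h$ satisfies $a_\alpha=-3q_h^2$, so it is a binary form of degree $4-hg$. With $x'=x-q$, the equation (\ref{eq:W}) and its discriminant become
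\begin{align}
y^2&=x'^3+3qx'^2+Bx'+C,\label{eq:shift}\\
\Delta&=108q^3C-9q^2B^2-54qBC+4B^3+27C^2.\label{eq:disc}
\end{align}

Suppose that $h=2$. Then $q_2$ is a nonzero constant. If $\deg_wC\geq1$, then (\ref{eq:disc}) gives $\deg_w\Delta\geq7$. So $C\in\mC(t)$. The coefficient of $w^6$ in $\Delta$ vanishes, which means that $12q_2C$ is the square of the coefficient of $w$ in $B$. Thus $C$ is a square in $\mC(t)$. Then $(x',y)=(0,\sqrt C)$ gives, at $w=0$, a second section of $\tS$. This is a contradiction.

Hence $h=1$. If $\deg_wC=2$, then $\deg_w\Delta=5$, and (\ref{eq:Wr}) gives $\deg_wW=3$, contrary to (\ref{eq:small}). So $\deg_wC\leq1$. Taking $x-q_1w$ as the new coordinate $x$, we turn (\ref{eq:shift}) into
\[
y^2=f(x)+wQ(x),\qquad f=x^3+a_0x+b_0,\quad Q=Q_2x^2+Q_1x+Q_0 .
\]
Here $Q_2=3q_1\neq0$, and $Q_2,Q_1,Q_0$ are binary forms of degrees $4-g$, $8-g$, $12-g$.

Let $s$ be the unit $-3b_0/2a_0$ modulo $p$. Then $f\equiv(x-s)^2(x+2s)$. With $z=x-s$, we get
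\begin{equation}\label{eq:node}
f+wQ\equiv z^3+(3s+Q_2w)z^2+Q'(s)wz+Q(s)w .
\end{equation}
The coefficient of $w$ in $\Delta$ is congruent to $108s^3Q(s)$, so $Q(s)\equiv0$. The coefficient of $w^2$ is then congruent to $-9s^2Q'(s)^2$, so $Q'(s)^2\equiv0$. Therefore $p$ divides
\[
Q_1^2-4Q_2Q_0\equiv Q'(s)^2-4Q_2Q(s).
\]
If this form is nonzero, then $\rr\leq16-2g$. So we may assume that it vanishes. By Gauss's lemma,
\[
Q=c\,(\lambda x-\mu)^2
\]
for binary forms $c,\lambda,\mu$, where $\lambda$ and $\mu$ are coprime, $\deg\mu=\deg\lambda+4$ and $\deg c+2\deg\lambda=4-g$. We record three facts.
\begin{enumerate}
\item[(i)] $c(\lambda s-\mu)^2\equiv0$, since $Q(s)\equiv0$.
\item[(ii)] If $r_i\geq3$, then $Q_2(t_i)=0$. Indeed, by (\ref{eq:node}) the slopes at the node over $\ell_i$ are $\pm\sqrt{3s(t_i)+Q_2(t_i)w}$. They lie in $\mC(w)$ by Lemma \ref{lem:rulings}.
\item[(iii)] $f(\mu/\lambda)$ is neither zero nor a square in $\mC(t)$, since $\tS$ has only one section.
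\end{enumerate}

\vspace{3pt}
\noindent\textit{The subcase $\deg\lambda=1$.} Then $g=2$ and $c$ is a constant. By (i) and coprimality, $\lambda(t_i)\neq0$ for all $i$. Hence all $r_i=2$ by (ii). The form $\lambda^3f(\mu/\lambda)$ has degree $15$ and is nonzero by (iii). It is congruent to $(\mu-\lambda s)^2(\mu+2\lambda s)\equiv0$. So $2k\leq15$. Either $k=7$, which is the stated exception, or $\rr\leq12=14-g$.

\vspace{3pt}
\noindent\textit{The subcase $\lambda=1$.} Let $\gamma_i$ be the order of $c$ at $t_i$, and put
\[
m_i=\max\{0,\lceil(r_i-\gamma_i)/2\rceil\}.
\]
By (ii), either $\gamma_i\geq1$ or $r_i=2$, so $2m_i\leq r_i$. By (i), $\mu-s$ vanishes to order at least $m_i$ at $t_i$. Since $f(\mu)\equiv(\mu-s)^2(\mu+2s)$, the form $f(\mu)$ of degree $12$ is divisible by $\prod(t-t_i)^{2m_i}$. If $\sum m_i\geq6$, it would be zero or a square, contrary to (iii). Therefore
\[
\rr\leq2\sum m_i+\sum\gamma_i\leq10+(4-g)=14-g .
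\]
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
For $g=3,\dots,10,12$, the forms $a_j,b_j$ with $j\geq1$ have
\[
31,\ 21,\ 15,\ 11,\ 8,\ 6,\ 4,\ 3,\ 1
\]
coefficients in total. These are exactly the numbers $h^{2,1}+1$ of the smooth prime Fano $3$-folds of these genera.
\end{rem}

\section{\textbf{A threefold with no key variety of the expected dimension}}\label{sec:ex}

In this section we prove Theorem \ref{thm:ex}. The numerical type of the example lies in the range studied in \cite{Tak1}. Our concern is with its extensions.

\subsection{Definition}

Let $\Pi_i=\{l_{i0}=l_{i1}=0\}$, $1\leq i\leq4$, be general planes in $\mP^4$. Let $\mathbb{H}$ be the $16$-dimensional space of multilinear forms on $(\mC^2)^4$, that is, of $2\times2\times2\times2$ hypermatrices.

The tuple $l=(l_{ij})$ defines a birational map $\psi\colon\mP^4\dashrightarrow(\mP^1)^4$ with linear fibres. It is classical that the lines meeting all four planes sweep out an irreducible cubic $\Gamma$ containing the planes, the Segre cubic \cite[Ch.~VIII]{SR}. The map $\psi$ contracts $\Gamma$ to a surface and is an open immersion outside $\Gamma$.

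\begin{lem}\label{lem:16}
The map $f\mapsto f(l)$ identifies $\mathbb{H}$ with the space of quartics containing the four planes.
\end{lem}

\begin{proof}
The map is injective because $\psi$ is dominant. A cubic containing the planes contains the general line meeting all of them, so it is $\Gamma$. The quartics containing four general lines in $\mP^3$ form a space of dimension $15$. Restricting to a general hyperplane therefore bounds the dimension by $1+15$.
\end{proof}

Fix a general $f\in\mathbb{H}$, and let $V=\{f(l)=0\}\subset\mP^4$.

\begin{prop}\label{prop:ex}
There are a projective small resolution $\widetilde X\to V$ and a contraction $\widetilde X\to X$ of the strict transforms of the $\Pi_i$. The $3$-fold $X$ is a prime $\mQ$-Fano $3$-fold of genus $3$ with four $\frac12(1,1,1)$-points and $h^{2,1}(X)=4$.
\end{prop}

\begin{proof}
By the Bertini theorem, $V$ is smooth outside the planes. Write $f(l)=l_{10}f_0+l_{11}f_1$. On $\Pi_1$, the forms $f_0,f_1$ are general cubics through the three points $\Pi_1\cap\Pi_j$. They meet transversally in nine points. So the singularities of $V$ on $\Pi_1$ are nine nodes, and $V$ has $36-6=30$ nodes in all.

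Two planes through a common node meet only at that node, so they have the same local divisor class. Hence there is a small resolution $\widetilde X$ on which the strict transform $\sum E_i$ of $\sum\Pi_i$ is relatively ample. The $E_i$ are disjoint copies of $\mP^2$ with normal bundle $\sO(-2)$. The divisor $-2K_{\widetilde X}+\sum E_i$ is nef and big, and it has degree zero exactly on the curves in the $E_i$. It defines the contraction to a $\mQ$-Fano $3$-fold $X$ with the stated genus and singularities.

The set $V\setminus\Gamma$ is isomorphic to an open subset of the smooth divisor $\{f=0\}\subset(\mP^1)^4$, whose Picard group is generated by the four factors. Apart from the planes, $V\cap\Gamma$ is irreducible and reduced by the Bertini theorem. It follows that $\Cl V$ is generated by the hyperplane class and the $\Pi_i$. Thus $\Cl X=\mZ K_X$ and $b_2(\widetilde X)=5$.

A smooth quartic has Euler number $-56$, so $\widetilde X$ has Euler number $-56+2\cdot30=4$. This equals $2+2\cdot5-2h^{2,1}$, whence $h^{2,1}=4$.
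\end{proof}

\subsection{Quartics through a fixed hyperplane section}

Take general coordinates $(x,w)$ on $\mP^4$, with $x\in\mC^4$. Write $l=m(x)+wu_0$, where $m\colon\mC^4\to\mC^8$ is linear and injective. Choose a complement $\mathbb{V}\simeq\mC^4$ to the image of $m$ with $u_0\in\mathbb{V}$.

By Lemma \ref{lem:16} and its proof, there is a nonzero $\theta\in\mathbb{H}$, unique up to a scalar, with $\theta\circ m=0$. It corresponds to the quartic $w\Gamma$.

\begin{lem}\label{lem:inj}
The linear map sending $u\in\mathbb{V}$ to the cubic form $d\theta_{m(x)}(u)$ is injective.
\end{lem}

\begin{proof}
The map $x\mapsto m(x)$ induces a map from $\mP^3$ onto a component of the reduced divisor $\{\theta=0\}\subset(\mP^1)^4$. So $d\theta_{m(x)}\neq0$ for general $x$.

View this covector as a tuple $(\pi_1,\dots,\pi_4)$ of linear forms on $\mC^4$, with $\pi_i\in\langle m_{i0},m_{i1}\rangle$. Since $\theta\circ m=0$, we have $\sum\pi_i=0$. Euler's formula in the $i$-th factor gives $\pi_i(x)=0$.

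For general $x$, any three of the planes spanned by $x$ and one of the lines $\Pi_i\cap\{w=0\}$ meet only at $x$. Hence all $\pi_i$ are nonzero, and $x$ is their unique common zero. Thus $[x]\mapsto[d\theta_{m(x)}]$ is a generically injective map from $\mP^3$ to $\mP(\mathbb{V}^*)=\mP^3$. Its image is dense, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

Let $X$ be as in Proposition \ref{prop:ex}. Let $y_1,\dots,y_c$ be the given regular sequence, so that $c\geq4$, and put $X'=\Proj R'$.

The base locus of $|\sO_{X'}(1)|$ consists of the four singular points of $X$. At each of them, $X'$ has a singularity of type $\frac12(1^{3+c})$, and the forms of weight $1$ provide orbifold coordinates. Blowing up these points therefore gives a morphism to $\mP^{4+c}$. It maps the exceptional divisors onto linear subspaces of codimension $2$.

The inverse image of $\mP^4=\{y=0\}$ is $\widetilde X$, which maps birationally onto $V$. Hence the image is a quartic hypersurface $\{G(x,s)=0\}$, where $s=(w,y_1,\dots,y_c)$, and we may assume that $G|_{y=0}=f(l)$.

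The four linear subspaces are given by a tuple $m(x)+u(s)$ with $u$ linear. After translating $x$ by a linear function of $y$, we may assume that $u$ takes values in $\mathbb{V}$. At $s_0=(1,0,\dots,0)$, we have $u(s_0)=u_0$.

For $s$ near $s_0$, Lemma \ref{lem:16} applies to the quartic $G(x,\tau s)$ in the variables $(x,\tau)$. Its restriction to $\tau=0$ is $f(m(x))$. Hence there is a scalar $\kappa(s)$ with
\begin{equation}\label{eq:G}
G(x,\tau s)=\bigl(f+\kappa(s)\theta\bigr)\bigl(m(x)+\tau u(s)\bigr).
\end{equation}
The coefficient of $\tau$ on the right is
\[
df_{m(x)}\bigl(u(s)\bigr)+d\theta_{m(x)}\bigl(\kappa(s)u(s)\bigr),
\]
and the coefficient of $\tau$ on the left is linear in $s$. By Lemma \ref{lem:inj}, $u'(s):=\kappa(s)u(s)$ is linear in $s$.

Thus $s\mapsto(u(s),u'(s))$ is a linear map from $\mC^{c+1}$ into the $2\times4$ matrices of rank at most $1$. These matrices form the cone over $\mP^1\times\mP^3$, whose linear subspaces have dimension at most $4$. Since $c+1\geq5$, the map has a nonzero kernel.

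By (\ref{eq:G}), the polynomial $G(x,s)$ depends only on $x$, $u(s)$ and $u'(s)$ for $s$ near $s_0$. So it is invariant under translation by the kernel, and $\{G=0\}$ is a cone. \qed

\end{document}
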